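\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bnorm}[1]{\|#1\|_{\beta}}
\newcommand{\mnorm}[1]{\|#1\|_{\mathrm{mom}}}
\newcommand{\mom}[2]{\langle #1,\,#2\rangle}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title{A Short Existence and Uniqueness Proof\\ for Fradkov's Model of Grain Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

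\begin{abstract}
Henseler, Herrmann, Niethammer and Vel\'azquez showed that Fradkov's kinetic model for grain growth, an infinite system of transport equations with a nonlocal coupling weight, has a unique global solution. We give a short and self-contained proof of their theorem, under weaker assumptions on the data.

The proof treats the infinite system directly. The coupling weight is rewritten in terms of the four shrinking classes, after which one estimate gives both the convergence of a Picard iteration and uniqueness. The solution is global because no grain loses area faster than at rate four.
\end{abstract}

\section{Introduction}

A thin poly-crystalline film is tiled by grains, and the tiling coarsens as the grain boundaries move by curvature. In the isotropic case the area of a grain with $n$ sides changes at a rate proportional to $n-6$. This is the \emph{von Neumann--Mullins law} \cite{M56}. Kinetic models \cite{Fr88,M87,F93} combine it with a mean-field rule for the gain and loss of sides.

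The well-posedness theory for Fradkov's model \cite{Fr88} is due to Henseler, Herrmann, Niethammer and Vel\'azquez \cite{HHNV}. They truncate the number of sides, solve the finite systems, derive tightness estimates that are uniform in the truncation, and pass to the limit by compactness. Uniqueness rests on a separate energy estimate, for whose proof they refer to the thesis \cite{Hen07}. Self-similar solutions were later constructed in \cite{HLN}. Related models with finitely many classes, and hence with bounded velocities and a bounded collision operator, are studied by Cohen \cite{Co} and by Klobusicky, Menon and Pego \cite{KMP}. The latter work in $L^1\cap L^\infty$ and also obtain global existence. For the infinite system we know of no proof other than that of \cite{HHNV,Hen07}.

In this article we prove the main theorem of \cite{HHNV}, including uniqueness, without finite systems, tightness estimates, compactness or energy methods. Two observations make this possible. First, the coupling weight can be computed from the history of the classes $2,\dots,5$. The model then becomes a hierarchy in which the first $n$ equations involve only the first $n+1$ unknowns. Second, velocities are unbounded above but bounded below, and only the lower bound is needed to keep the number of grains positive.

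Several ingredients are borrowed. The super-solution $\phi$, the splitting of the collision operator into gain and loss, and the idea of bounding the number of grains through the conserved area come from \cite{HHNV}. The norm for a single class is that of \cite{KMP}. Iterating a hierarchy whose coefficients grow linearly is a classical device, known from Lanford's theorem \cite{La} and from abstract Cauchy--Kovalevskaya theorems; see \cite{Go}. No result of these papers is used in the proof.

\section{The model}

\subsection{Kinetic model for networks of grains}

\paragraph*{Evolution equation}
Let $f_n(a,t)$ be the number density of grains with $n\ge2$ sides and area $a\ge0$, and fix $0<\beta<2$. The model reads
\begin{equation}\label{model}
\partial_tf_n+(n-6)\partial_af_n=\Gamma(f(t))\,(Jf)_n,
\end{equation}
with initial and boundary conditions
\begin{equation}\label{ibc}
f_n(a,0)=g_n(a)\quad\text{for } n\ge2,\qquad f_n(0,t)=0\quad\text{for } n>6.
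\end{equation}
The collision operator is $(Jf)_n=(J_+f)_n-u_nf_n$, where $f_1:=0$ and
\[
(J_+f)_n=(\beta+1)(n+1)f_{n+1}+\beta(n-1)f_{n-1},\qquad
u_2=2\beta,\qquad u_n=(2\beta+1)n\ \text{ for } n\ge3.
\]

\paragraph*{Moments and coupling weight}
We write $\mom{\psi}{f}=\sum_{n\ge2}\int_0^\infty\psi_n(a)f_n(a)\dd a$. The number of grains, the total area, the polyhedral defect and the rate at which grains vanish are
\[
N(f)=\mom1f,\qquad A(f)=\mom af,\qquad P(f)=\mom{n-6}f,\qquad \Lambda(f)=\sum_{n=2}^5(6-n)f_n(0).
\]
The coupling weight is $\Gamma=\Gamma_N/\Gamma_D$ with
\begin{equation}\label{gamma}
\Gamma_N(f)=\sum_{n=2}^5(6-n)^2f_n(0),\qquad
\Gamma_D(f)=P(f)+6N(f)-2(\beta+1)\int_0^\infty f_2\dd a .
\end{equation}

\subsection{Statement of the main result}

As in \cite{HHNV} we set
\[
\tau=\frac{\beta}{1+\beta},\qquad \phi_n=\frac{\tau^n}{\beta n},\qquad
\bnorm f=\sup_{n,a}\frac{|f_n(a)|}{\phi_n},\qquad \mnorm f=\mom{n+a}{|f|}.
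\]
The transport operator $\calT_n(t)$ is given by $(\calT_n(t)v)(a)=v(a-(n-6)t)$ if $a\ge(n-6)t$, and by $0$ otherwise.

\begin{problem}\label{prob}
Given $g$ and $T>0$, find a \emph{mild solution} of \eqref{model}--\eqref{ibc} on $[0,T]$. By this we mean continuous functions $f_n$ on $Q_T=[0,\infty)\times[0,T]$ such that $\Gamma_D(f(t))\ne0$, the quantities $\bnorm{f(t)}$, $\mnorm{f(t)}$ and $\Gamma(f(t))$ are bounded on $[0,T]$, and
\[
f_n(t)=\calT_n(t)g_n+\int_0^t\Gamma(f(s))\,\calT_n(t-s)(Jf(s))_n\dd s .
\]
\end{problem}

No sign condition is imposed on $f$ or on $\Gamma$.

\begin{assumption}\label{ass}
The state $g$ is \emph{admissible}, that is,
\begin{enumerate}
\item the $g_n$ are continuous, non-negative and not all zero, and $g_n(0)=0$ for $n>6$,
\item $\bnorm g+\mnorm g<\infty$,
\item $P(g)=0$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def:reg}
An admissible state $g$ is \emph{rapidly decreasing} if $\mom{e^{\eps(n+a)}}g<\infty$ for some $\eps>0$. It is \emph{equi-continuous} if
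\[
\omega(g,\delta):=\sup\big\{|g_n(a)-g_n(b)|/\phi_n\;:\;n\ge2,\ |a-b|\le\delta\big\}\to0\qquad\text{as }\delta\to0.
\]
\end{definition}

\begin{theorem}\label{main}
For admissible $g$, Problem \ref{prob} has exactly one solution $f$ for every $T<\infty$. Moreover,
\begin{enumerate}
\item every state $f(t)$ is admissible with $\bnorm{f(t)}\le\bnorm g$, and $t\mapsto f(t)$ is continuous with respect to $\mnorm\cdot$,
\item $A(f(t))=A(g)$, and $N(f(t))$ is non-increasing,
\item if $g$ is rapidly decreasing, then so is every $f(t)$,
\item if $g$ is equi-continuous, then so is every $f(t)$, and each $f_n$ is uniformly continuous on $Q_T$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.3]{HHNV}, whose hypotheses, made precise in \S3.6 there, require the data to be admissible, rapidly decreasing and equi-continuous. We compare the two formulations in \S\ref{sec:further}.

The proof occupies \S\ref{sec:proof}. After recalling the method of characteristics in \S\ref{sec:transport}, we derive the moment identities for a prescribed coupling weight in \S\ref{sec:aux}. The hierarchy estimate, which gives local existence and uniqueness, is in \S\ref{sec:local}. In \S\ref{sec:global} we bound the number of grains from below and conclude.

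\subsection{Further considerations}\label{sec:further}

Nothing in this subsection is needed for the proof.

\paragraph*{Decay and regularity}
Rapid decrease is defined in \cite{HHNV} as exponential decay in $\alpha$ of $\mom{a1_{a>\alpha}+n1_{n>\alpha}}g$. For $\alpha\ge1$ this weight lies between $1_{n+a>2\alpha}$ and $(n+a)1_{n+a>\alpha}$, so the two definitions agree. Both imply the condition $\mom{(1+n)(1+a)}g<\infty$ listed in \cite[Assumption 2.2]{HHNV}.

Equi-continuity is expressed in \cite{HHNV} by means of a shift, and $\bnorm{\partial_ag}<\infty$ is named as a sufficient condition. Definition \ref{def:reg} is this notion. Read literally, the printed formula for the shift would also force $g_n(0)=0$ for $n\le6$. Theorem \ref{main} covers such data, but this extra condition cannot persist. Indeed, if $f_n(0,t)=0$ for all $n$ and $t$, then $\Gamma=0$, so $g_2=\dots=g_5=0$, and $P(g)=0$ leaves only hexagons.

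\paragraph*{Continuity in time}
As in the construction of \cite{HHNV}, the components $f_n$ are continuous in time. Continuity with respect to $\bnorm\cdot$ can fail even for smooth data. Take $g_n=c_n\phi_n\eta$ with a bump $\eta\ge0$ supported in $[1,2]$, with $c_n=1$ for $n\ge6$, and with $c_2=\dots=c_5$ fixed by $P(g)=0$. For $0<t\le1/4$ the solution is pure transport, and $\bnorm{f(t)-g}\ge\max\eta$. The energy inequality stated at the end of \cite{HHNV} is not part of their main theorem, and we neither use nor reprove it.

\paragraph*{Coarsening rate}
Lemma \ref{lem:N} with $T_*=\infty$ shows that $\int_0^\infty N(f(t))\dd t=\infty$ for all admissible data. This matches the self-similar rate $N\sim1/t$.

\section{Proof of the main result}\label{sec:proof}

Throughout, $g$ is admissible. We use four elementary facts:
\begin{equation}\label{facts}
(J_+\phi)_n=u_n\phi_n,\qquad (J_+1)_n\le u_n+5,\qquad u_n\le5n,\qquad \phi_n\le\frac1{4n}.
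\end{equation}
The first follows from $(\beta+1)(n+1)\phi_{n+1}=\beta n\phi_n$. For the second, $(J_+1)_n-u_n$ equals $\beta+3$ if $n=2$ and $1$ otherwise. The last follows from $\tau^2/\beta\le1/4$.

\subsection{Transport equations}\label{sec:transport}

Let $D_n=\partial_t+(n-6)\partial_a$. An equation $D_nv=r$ means that $v$ is absolutely continuous along every characteristic in $Q_T$, with derivative $r$. Let $c=c(t)$ be bounded and measurable. For functions $v$ that vanish at $a=0$ if $n>6$, the equation
\begin{equation}\label{transport}
D_nv+cv=r
\end{equation}
is equivalent to Duhamel's formula
\begin{equation}\label{duhamel}
v(t)=e^{-\int_0^tc}\,\calT_n(t)v(0)+\int_0^te^{-\int_s^tc}\,\calT_n(t-s)r(s)\dd s .
\end{equation}
In particular, mild solutions satisfy \eqref{model} along characteristics, so they can be restarted and concatenated in time.

Put $\norm v=\norm v_\infty+\norm v_1$ for functions of $a$. Let $Z$ be the Banach space of bounded continuous functions on $Q_T$ that belong to $C([0,T];L^1)$, with norm $\sup_t\norm{v(t)}$.

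\begin{lemma}\label{lem:transport}
Let $c\ge0$, and let $m,\kappa\ge0$ be constants.
\begin{enumerate}
\item Suppose that $v$ solves \eqref{transport} with $|r|\le cm$, and that $|v|\le m$ at $t=0$ and, if $n>6$, at $a=0$. Then $|v|\le m$ on $Q_T$.
\item Let $v$ be given by \eqref{duhamel}. Then $\norm{v(t)}\le\norm{v(0)}+\int_0^t\norm{r(s)}\dd s$. If $\norm{v(0)}_1\le m$ and $\norm{r(s)}_1\le(c(s)+\kappa)e^{\kappa s}m$ for all $s$, then $\norm{v(t)}_1\le e^{\kappa t}m$.
\item If $v(0)=g_n$ and $r\in Z$ in \eqref{duhamel}, then $v\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), both $e^{\int_0^tc}(m+v)$ and $e^{\int_0^tc}(m-v)$ are non-decreasing along characteristics. For (2), note that $\calT_n(t)$ increases neither $\norm\cdot_\infty$ nor $\norm\cdot_1$, and that $e^{-\int_s^tc}(c(s)+\kappa)e^{\kappa s}$ is the $s$-derivative of $e^{-\int_s^tc}e^{\kappa s}$. Assertion (3) follows from $g_n(0)=0$ for $n>6$, dominated convergence, and the continuity of translations in $L^1$.
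\end{proof}

\subsection{Moments for a prescribed coupling weight}\label{sec:aux}

In this subsection $\gamma$ is a bounded measurable function on $[0,T]$, and the $f_n$ are continuous functions that satisfy \eqref{ibc} and
\begin{equation}\label{aux}
D_nf_n=\gamma(t)(Jf)_n,\qquad \sup_t\bnorm{f(t)}<\infty .
\end{equation}
The adjoint of $J$ is
\[
(J^*\psi)_n=\beta n(\psi_{n+1}-\psi_n)-(\beta+1)n(\psi_n-\psi_{n-1}),
\]
where the second term is absent for $n=2$. Thus $J^*\psi=0$ if $\psi$ does not depend on $n$, and $\mom{J^*n}f=-\Gamma_D(f)$.

Let $\psi_n(a,t)$ be locally Lipschitz functions such that $\mom{|D_n\psi_n|+n\max_{|m-n|\le1}|\psi_m|}{|f(t)|}$ is bounded on $[0,T]$. We integrate $D_n(\psi_nf_n)$ over all characteristics and sum over $n$. Everything converges absolutely, so Fubini's theorem gives, in time-integrated form,
\begin{equation}\label{weak}
\ddt\mom\psi f=\mom{D_n\psi_n+\gamma J^*\psi}f-\sum_{n=2}^5(6-n)\,\psi_n(0,t)f_n(0,t).
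\end{equation}

\begin{lemma}\label{lem:moments}
Suppose that $\gamma\ge0$ and $f\ge0$. Let $\Phi(x)=x$, or $\Phi(x)=e^{\eps x}$ with $1<e^\eps<1/\tau$. Then
\[
\mom{\Phi(e^{-t}(n+a))}{f(t)}\le e^{2\int_0^t\gamma}\,\mom{\Phi(n+a)}g .
\]
\end{lemma}

\begin{proof}
Put $p_n=\Phi(e^{-t}(n+a))$ and $\chi=\max\{1-(a+4t)/R,\,0\}$. Since $D_n(e^{-t}(n+a))=-e^{-t}(a+6)$ and $D_n(a+4t)=n-2\ge0$, we have $D_n(\chi p_n)\le0$. For both choices of $\Phi$,
\[
p_{n+1}-p_n\le(p_n-p_{n-1})/\tau\quad\text{for } n\ge3,\qquad p_3\le p_2/\tau,
\]
where we used $1/\tau>3/2$. Hence $(J^*p)_n\le0$ for $n\ge3$ and $(J^*p)_2\le2p_2$.

The test function $\psi=\chi p$ is allowed in \eqref{weak}, because it vanishes for $a\ge R$ and $\phi_n$ decays like $\tau^n$. We obtain $\ddt\mom{\chi p}f\le2\gamma\mom{\chi p}f$. Now apply Gronwall's lemma and let $R\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:balance}
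Suppose that $\mnorm{f(t)}$ is bounded on $[0,T]$. Then
\begin{equation}\label{balance}
\ddt N(f)=-\Lambda(f),\qquad \ddt P(f)=\Gamma_N(f)-\gamma\,\Gamma_D(f),\qquad \ddt A(f)=P(f),
\end{equation}
and for every $R>0$,
\begin{equation}\label{truncated}
\ddt\mom{\min\{a,R\}}f=\mom{(n-6)1_{a<R}}f .
\end{equation}
\end{lemma}

\begin{proof}
The bounded test functions $1$, $\min\{n-6,R\}$ and $\min\{a,R\}$ are allowed in \eqref{weak}. The first gives the identity for $N$, and the third gives \eqref{truncated}. The identities for $P$ and $A$ follow from the second and third as $R\to\infty$. Dominated convergence applies because $|J^*\psi|\le5n$ and $|D_n\psi_n|\le2n$ for these functions.
\end{proof}

\subsection{Local existence and uniqueness}\label{sec:local}

\subsubsection*{The reduced coupling weight}

We define
\begin{equation}\label{reduced}
\gamma_f(t)=\frac{\Gamma_N(f(t))}{\Delta_f(t)},\qquad
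\Delta_f(t)=6N(g)-6\int_0^t\Lambda(f(s))\dd s-2(\beta+1)\int_0^\infty f_2(a,t)\dd a .
\end{equation}
These expressions involve only $f_2,\dots,f_5$. Whenever Lemma \ref{lem:balance} applies, the identity for $N$ and \eqref{gamma} give
\begin{equation}\label{delta}
\Delta_f(t)=\Gamma_D(f(t))-P(f(t)).
\end{equation}
The iteration operator $\calI$ maps $f$ to the solution $\bar f$ of the decoupled equations
\begin{equation}\label{iteration}
D_n\bar f_n+u_n\gamma_f\,\bar f_n=\gamma_f\,(J_+f)_n
\end{equation}
with conditions \eqref{ibc}, which is given by \eqref{duhamel}.

\begin{remark}\label{rem:fixed}
Every mild solution $h$ is a fixed point of $\calI$, and $\gamma_h$ is bounded. Indeed, Lemma \ref{lem:balance} with $\gamma=\Gamma(h)$ gives $P(h(t))=P(g)=0$, so $\gamma_h=\Gamma(h)$ by \eqref{delta}.
\end{remark}

\subsubsection*{Iteration scheme}

Let $B$ be the smallest integer with
\begin{equation}\label{defB}
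\bnorm g+N(g)+1/N(g)\le B,
\end{equation}
and put $K=4B^2/(2-\beta)$. Choose $0<T\le1$, depending only on $\beta$ and $B$, such that
\begin{equation}\label{defT}
24BT+6B(e^{5KT}-1)\le(2-\beta)/B .
\end{equation}
Let $\calS$ be the set of all sequences of functions $f_n\in Z$ with
\[
0\le f_n\le\bnorm g\,\phi_n,\qquad \norm{f_n(t)}_1\le e^{5Kt}N(g).
\]
It contains the time-independent sequence $g$, and it is closed under componentwise convergence in $Z$.

\begin{lemma}\label{lem:invariant}
For $f\in\calS$ we have $\Delta_f\ge(2-\beta)/B$, $0\le\gamma_f\le K$, and $\calI f\in\calS$.
\end{lemma}

\begin{proof}
From $\phi_n\le1/(4n)$ we get $0\le\Lambda(f)\le\Gamma_N(f)\le4B$. Hence
\[
\Delta_f\ge2(2-\beta)N(g)-24BT-2(\beta+1)(e^{5KT}-1)N(g)\ge(2-\beta)/B
\]
by \eqref{defB} and \eqref{defT}, and so $0\le\gamma_f\le K$. Also, $\gamma_f$ is continuous.

Equation \eqref{iteration} has the form \eqref{transport} with $c=u_n\gamma_f$ and $r=\gamma_f(J_+f)_n\in Z$. By \eqref{facts},
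\[
0\le r\le c\,\bnorm g\phi_n,\qquad \norm{r(s)}_1\le(c(s)+5K)\,e^{5Ks}N(g).
\]
Thus $\bar f_n\ge0$ by \eqref{duhamel}, and Lemma \ref{lem:transport} gives the remaining properties.
\end{proof}

The next lemma is the core of the proof. It is stated in terms of the distances
\[
d_n(f,h;t)=\max_{2\le m\le n}\ \sup_{0\le s\le t}\norm{f_m(s)-h_m(s)}.
\]

\begin{lemma}\label{lem:hierarchy}
Let $f\in\calS$, and let $h$ be an element of $\calS$ or a mild solution on $[0,T]$. There is a constant $C$ such that for all $n\ge5$, $k\ge0$ and $t\le T$,
\begin{align}
d_n(\calI f,\calI h;t)&\le Cn\int_0^td_{n+1}(f,h;s)\dd s,\label{step}\\
d_n(\calI^kf,\calI^kh;t)&\le C\binom{n+k-1}{k}(Ct)^k.\label{iterated}
\end{align}
If $h\in\calS$, then $C$ depends only on $\beta$ and $B$. Otherwise it may also depend on $h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:invariant} or Remark \ref{rem:fixed}, the quantities $|\gamma_h|$, $\norm{h_m(t)}$ and $\norm{(\calI h)_m(t)}$ are bounded, uniformly in $m$ and $t$. Since
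\[
\gamma_f-\gamma_h=\frac{\Gamma_N(f)-\Gamma_N(h)-\gamma_h(\Delta_f-\Delta_h)}{\Delta_f}
\]
and $\Delta_f\ge(2-\beta)/B$, definition \eqref{reduced} gives $|\gamma_f(t)-\gamma_h(t)|\le Cd_5(f,h;t)$.

The difference $w=\calI f-\calI h$ has zero initial and boundary data, and it solves
\[
D_mw_m+u_m\gamma_fw_m=\gamma_f\big(J_+(f-h)\big)_m+(\gamma_f-\gamma_h)\big((J_+h)_m-u_m(\calI h)_m\big).
\]
For $m\le n$ the right-hand side at time $s$ has norm at most $Cn\,d_{n+1}(f,h;s)$, after enlarging $C$. As $\gamma_f\ge0$, Lemma \ref{lem:transport}(2) gives \eqref{step}.

Enlarge $C$ once more so that $d_n(f,h;T)\le C$ for all $n$, which is \eqref{iterated} for $k=0$. The same constant serves for all pairs $(\calI^kf,\calI^kh)$, because $\calI$ preserves $\calS$ and fixes mild solutions. So \eqref{iterated} follows from \eqref{step} by induction, using $\frac n{k+1}\binom{n+k}k=\binom{n+k}{k+1}$.
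\end{proof}

\subsubsection*{The local solution}

We now decrease $T$ so that $CT<1$, where $C$ is the constant for $h\in\calS$. Then $T$ still depends only on $\beta$ and $B$.

\begin{lemma}\label{lem:local}
There is a mild solution $f$ on $[0,T]$ with properties (1)--(3) of Theorem \ref{main}. Any mild solution with data $g$ agrees with $f$ on some interval $[0,t_1]$ with $t_1>0$.
\end{lemma}

\begin{proof}
Apply \eqref{iterated} to the pair $g,\calI g\in\calS$. Since $\sum_k\binom{n+k-1}kx^k=(1-x)^{-n}$ for $0\le x<1$, every component of $\calI^kg$ is a Cauchy sequence in $Z$. The limit $f$ belongs to $\calS$, and $\calI f=f$ by \eqref{step}.

Thus $f$ is non-negative and solves \eqref{aux} with $\gamma=\gamma_f\ge0$. By Lemma \ref{lem:moments}, $\mnorm{f(t)}$ is bounded and rapid decrease is preserved. Lemma \ref{lem:balance} now applies, and with \eqref{delta} it gives
\[
\ddt P(f)=\gamma_f\big(\Delta_f-\Gamma_D(f)\big)=-\gamma_fP(f).
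\]
Hence $P(f(t))=0$. It follows that $\Gamma_D(f)=\Delta_f>0$ and $\Gamma(f)=\gamma_f$, so $f$ is a mild solution. By \eqref{balance}, $A$ is constant and $N$ is non-increasing. In particular $f(t)\neq0$, so all states are admissible. The function $\mnorm{f(t)}=6N(f(t))+A(g)$ is continuous, and so $t\mapsto f(t)$ is continuous with respect to $\mnorm\cdot$ by Scheff\'e's lemma.

Finally, let $h$ be another mild solution. We may assume that it is defined on $[0,T]$, decreasing $T$ if necessary. Both $f$ and $h$ are fixed points of $\calI$. Letting $k\to\infty$ in \eqref{iterated} gives $d_n(f,h;t)=0$ for all $n$ whenever $Ct<1$, where $C$ now depends on $h$.
\end{proof}

\begin{lemma}\label{lem:equi}
The solution from Lemma \ref{lem:local} satisfies $\omega(f(t),\delta)\le\omega(g,\delta)+35KB\delta$. It has property (4) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and put $m=\omega(g,\delta)+35KB\delta$. We show that the bound
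\begin{equation}\label{shift}
|f_n(a+\delta,t)-f_n(a,t)|\le m\phi_n\qquad\text{for all } n,a,t
\end{equation}
passes from any $f\in\calS$ to $\bar f=\calI f$. By \eqref{facts}, the function $v=\bar f_n(\cdot+\delta,\cdot)-\bar f_n$ solves \eqref{transport} with $c=u_n\gamma_f$ and $|r|\le cm\phi_n$. Also, $|v|\le m\phi_n$ at $t=0$.

For $n>6$ we must check the boundary value $v(0,t)=\bar f_n(\delta,t)\ge0$. Within time $\delta/(n-6)$, the backward characteristic from $(\delta,t)$ reaches either $a=0$ or a point $(b,0)$ with $b\le\delta$. There $\bar f_n\le\omega(g,\delta)\phi_n$, because $g_n(0)=0$. Along the way,
\[
D_n\bar f_n\le KBu_n\phi_n\le35KB(n-6)\phi_n .
\]
So $0\le v(0,t)\le m\phi_n$, and Lemma \ref{lem:transport}(1) gives $|v|\le m\phi_n$.

Since $g$ satisfies \eqref{shift}, so do all $\calI^kg$ and their limit. As $m$ is non-decreasing in $\delta$, this proves the estimate. If $g$ is equi-continuous, then each $f_n$ is uniformly continuous in $a$, uniformly in $t$. It is also uniformly Lipschitz along characteristics, and hence uniformly continuous on $Q_T$.
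\end{proof}

\subsection{Lower bound for the number of grains and global existence}\label{sec:global}

\begin{lemma}\label{lem:N}
Let $0<T_*\le\infty$, let $f$ be a non-negative mild solution on every $[0,T]$ with $T<T_*$, and write $N(t)=N(f(t))$. If $\int_0^{T_*}N(t)\dd t<\infty$, then $\inf_{t<T_*}N(t)>0$.
\end{lemma}

\begin{proof}
By \eqref{balance}, $N$ is non-increasing and the area has the constant value $A=A(g)>0$. Since $n-6\ge-4$, identity \eqref{truncated} gives, for $s\le t<T_*$,
\[
R\,N(t)\ge\mom{\min\{a,R\}}{f(t)}\ge\mom{\min\{a,R\}}{f(s)}-4\int_s^{T_*}N(\sigma)\dd\sigma .
\]
First choose $s$ so that the last integral is at most $A/16$. Then choose $R$ so that $\mom{\min\{a,R\}}{f(s)}\ge A/2$. This yields $N(t)\ge A/(4R)$ for $t\ge s$, and by monotonicity for all $t<T_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemmas \ref{lem:local} and \ref{lem:equi} repeatedly, restarting each time from the admissible state just reached. This produces times $0=t_0<t_1<\dots$ and a mild solution $f$ with properties (1)--(4) on every $[0,t_j]$.

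Suppose that $T_*=\lim t_j$ is finite. Since $N(f(t))\le N(g)$, Lemma \ref{lem:N} bounds $N(f(t))$ away from zero on $[0,T_*)$. Moreover, $\bnorm{f(t)}\le\bnorm g$. So the integers $B$ associated with the states $f(t_j)$ by \eqref{defB} take only finitely many values. The steps $t_{j+1}-t_j$ depend only on $\beta$ and these integers, and are therefore bounded below. This contradiction shows that $T_*=\infty$.

For uniqueness, let $h$ be a mild solution on $[0,T]$, and let $t_*\le T$ be the largest time such that $h=f$ on $[0,t_*]$. It exists by continuity. If $t_*<T$, then Lemma \ref{lem:local}, applied to the admissible state $f(t_*)$, shows that $h=f$ slightly beyond $t_*$. Hence $t_*=T$.
\end{proof}

\end{document}
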